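# The Two-Dimensional Plasma of Charged Hard Disks Plus Background on a Closed Surface: Universal Finite-Size Correction

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Coulomb gas of positive and negative hard disks in a smooth charged background is considered at the coupling $\Gamma=2$, on a closed orientable surface of any genus and shape. The diameter of the disks is small but fixed, so the model is no longer one of free fermions. The large-size expansion of the grand potential is proved down to the constant term. It contains the universal correction $(\chi/6)\ln R$, and its only nonlocal part is given by the determinant of the Laplacian. The one-component plasma of hard disks is included. For a uniform background, the coefficients are found explicitly in the limit of point particles.

## 1. INTRODUCTION

When the coupling $\Gamma=q^2/k_BT$ equals 2, the Boltzmann factor of point charges $\pm q$ in the plane is the squared modulus of a determinant, and the system is equivalent to free fermions.$^{(1)}$ This coupling has therefore been the testing ground for a prediction of Jancovici, Manificat and Pisani:$^{(2)}$ the grand potential $\Omega$ of any conducting two-dimensional Coulomb system of size $R$ and Euler characteristic $\chi$ should contain the term
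$$k_BT\,\frac{\chi}{6}\ln R .\tag{1.1}$$

On the sphere, (1.1) agrees with the solutions of the one-component$^{(3)}$ and two-component$^{(4)}$ plasmas, and with the solution of the two-component plasma plus uniform background by Forrester and Jancovici.$^{(5)}$ The flat torus has also been treated.$^{(6)}$ For the one-component plasma of point particles, rigorous expansions are now known in the plane$^{(7)}$ and, through the work of Bourgoin,$^{(8)}$ in every genus; see also ref. 9. The two-component plasma of point particles in the plane has been constructed in its sine-Gordon form.$^{(10)}$ At other couplings there are formal derivations.$^{(11)}$

To our knowledge, (1.1) has been proved only for determinantal models, which leaves its universality open. This matters already for the system of ref. 5. Opposite point charges collapse at $\Gamma=2$, so the particles must be given a diameter $\sigma$. In ref. 5 this is done by evaluating a divergent Green function at distance $\sigma$. At fixed $\sigma$, the terms so neglected are proportional to $R^2$ and overwhelm (1.1).

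In this paper the hard cores are kept exactly, and both the surface and the background are arbitrary. Let $X$ be a closed connected orientable surface with a smooth metric, of area $A$, Gaussian curvature $K$ and Euler characteristic $\chi=2-2g$. Let $\det'\Delta$ be the zeta-regularized product of the nonzero eigenvalues of $-\Delta$. The particles live on $X_R$, which is $X$ with all lengths multiplied by $R$. The background has charge density $-q\eta$, where $\eta$ is a smooth function on $X$. We restrict $R$ so that $N=R^2\int_X\eta\,dA$ is a nonnegative integer. There are $N+M$ positive and $M$ negative disks, with $M$ controlled by a fugacity $\zeta$. Our result is the following.

*Fix a compact interval $I$ and a fugacity $\zeta$, with either $\zeta>0$, or $\zeta=0$ and $I\subset(0,\infty)$. There is a $\sigma_0>0$, and for each $0<\sigma\le\sigma_0$ there are functions $\omega,a_1,a_2,a_3$ on $I$, such that for every $X$ and every $\eta$ with values in $I$, as $R\to\infty$,*
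$$\begin{aligned}\frac{\Omega}{k_BT}={}&R^2\int_X\omega(\eta)\,dA+\frac{\chi}{6}\ln R-\frac12\ln\frac{2\det'\Delta}{A}\\&+\int_X\left[a_1(\eta)K+a_2(\eta)|\nabla\eta|^2+a_3(\eta)\Delta\eta\right]dA+o(1).\end{aligned}\tag{1.2}$$

For $\zeta>0$ the background may vanish or change sign. If it is uniform, the last integral is $2\pi\chi\,a_1(\eta)$. On a torus the constant term is then independent of $\zeta$, $\eta$ and $\sigma$. The four functions are obtained as convergent series. A comparable universality theorem is known for nonsolvable Ising models.$^{(12)}$

In Section 2 the grand partition function is written exactly in terms of a determinantal gas. The main step is a short-distance cutoff which is a function of the Dirac operator, yet changes nothing outside the hard cores. The kernel of this gas is estimated in Section 3. In Section 4 the hard cores are restored by a convergent expansion, and (1.2) follows in Section 5. Section 6 treats the limit $\sigma\to0$ and extends the explicit result of ref. 5 to all surfaces. The Appendix supplies the form of the bosonization formula that we need.

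## 2. FORMALISM BASED ON A DETERMINANT IDENTITY AND A CUTOFF OF FINITE RANGE

We take $q$ and the length scale in the logarithm as unity. Distances $d$ and area elements $dx$ refer to $X_R$, whose area is $|X_R|$. Let $G$ be the solution of $-\Delta G(\cdot,y)=2\pi(\delta_y-1/|X_R|)$ with zero mean, and put $G_0(x)=\lim_{y\to x}[G(x,y)+\ln d(x,y)]$. The energy of charges $e_i=\pm1$ at points $x_i$, with $\sum e_i=N$, is
$$H=\sum_{i<j}e_ie_jG(x_i,x_j)+\frac12\sum_iG_0(x_i)-\sum_ie_i\int G(x_i,y)\eta(y)\,dy+\frac12\iint\eta\,G\,\eta .\tag{2.1}$$
This is the field energy less the same infinite constant for each particle. By neutrality, it is unchanged when a term $f(x)+f(y)$ is added to $G$. On the sphere it is the energy used in ref. 5.

Denoting now the positive particles by $x_k$ and the negative ones by $y_l$, we have $\Omega=-k_BT\ln\Xi$ with
$$\Xi=\sum_{M=0}^\infty\frac{\zeta^{2M}}{M!\,(N+M)!}\int_{\text{all distances}>\sigma}e^{-2H}\prod_{k=1}^{N+M}dx_k\prod_{l=1}^Mdy_l .\tag{2.2}$$

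Let $L$ be a holomorphic line bundle of degree $N+g-1$. Write it as a spin bundle times a bundle of degree $N$, and give the latter a Hermitian metric with curvature (magnetic field) $2\pi\eta$. The possible $L$ form a torus of dimension $2g$, with normalized Haar measure $dL$.

Let $D_+=\sqrt2\,\bar\partial_L$, and let $D=D_++D_+^*$ be the Dirac operator. Its two components, sections of $L$ and $L$-valued $(0,1)$-forms, are labelled $+$ and $-$. On them
$$D^2=\nabla^*\nabla+\frac{K}{2R^2}\mp2\pi\eta .\tag{2.3}$$
We write $z=(x,\pm)$, include the sum over the sign in $\int dz$, and express kernels in unit frames.

For almost every $L$ we have $H^1(L)=0$, and we consider only such $L$. The zero modes of $D$ are then spanned by $N$ orthonormal holomorphic sections $s_j$; let $\Pi$ be the projector on them. Define $D^{-1}$ to be zero on these modes, and let $S(x,y)$ be its $+-$ entry. It is meromorphic in $x$ with a single simple pole, where $2\pi|S|\sim1/d(x,y)$. Form the determinant of order $N+M$, with rows labelled by $k$,
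$$\mathcal D=\det\big[\,s_j(x_k)\ \big|\ 2\pi S(x_k,y_l)\,\big].\tag{2.4}$$

The identity which replaces the Cauchy–Vandermonde identity of ref. 5 is of the type studied by Fay:$^{(13)}$
$$e^{-2H}\,\Theta\Big(L-\sum x_k+\sum y_l\Big)=\mathcal A\,{\det}'(D_+^*D_+)\,|\mathcal D|^2 ,\tag{2.5}$$
$$\mathcal A=(2\pi)^NB^{-\chi}\left(\frac{2\det'\Delta_{X_R}}{|X_R|}\right)^{1/2},\qquad B^2=\frac{e^{1/4-6\zeta'(-1)}}{\sqrt{2\pi}} .\tag{2.6}$$
Here $\zeta'$ is the derivative of Riemann's zeta function. The function $\Theta$ is the squared norm of the theta function on bundles of degree $g-1$, normalized to have mean 1.

The case $M=0$ is derived in the Appendix. For $M>0$, fix distinct $y_l$ and apply that case to $L'=L\otimes\mathcal O(\sum y_l)$. Give the canonical section $1_y$ of the second factor the norm $\exp[-\sum_lG(x,y_l)]$. Then $L'$ corresponds to the background $\eta+M/|X_R|$, and $H^1(L')=0$. The sections $s_j1_y$ and $S(\cdot,y_l)1_y$ form a basis of $H^0(L')$.

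The energy of the positive charges alone in this background is $H+\sum_{k,l}G(x_k,y_l)$, up to a function of the $y_l$. The extra sum cancels against the norms of $1_y$, so the ratio of the two sides of (2.5) is independent of the $x_k$. Let $x_{N+l}\to y_l$ for each $l$. Both sides behave as $\prod_ld(x_{N+l},y_l)^{-2}$ times their values for $M=0$. The ratio is therefore 1.

As in ref. 8, integration over $L$ removes $\Theta$:
$$e^{-2H}=\mathcal A\int{\det}'(D_+^*D_+)\,|\mathcal D|^2\,dL .\tag{2.7}$$

We now introduce the cutoff. Fix a real even function $\phi$ with $\phi(0)=1$, whose Fourier transform is smooth and supported in $(-1,1)$. The function $[1-\phi(\sigma\lambda)]/\lambda$ vanishes at $\lambda=0$ and is a superposition of $e^{it\lambda}$ with $|t|<\sigma$. The group $e^{itD}$ propagates with unit speed.$^{(14)}$ Hence
$$\big[\phi(\sigma D)D^{-1}\big](z,z')=D^{-1}(z,z')\qquad\text{for }d(z,z')>\sigma .\tag{2.8}$$
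Because of the hard cores, we may thus replace $S$ by the $+-$ entry $S_\sigma$ of the smoothing operator $\phi(\sigma D)D^{-1}$, *without changing* $\Xi$.

Having done so, consider the auxiliary gas with weights $\zeta^{2M}|\mathcal D|^2/[M!(N+M)!]$ and no hard cores. Put
$$m=2\pi\zeta,\qquad T_\epsilon=\epsilon^{-1}\Pi-im\,\phi(\sigma D)D^{-1}.$$
In the Fredholm expansion of $\det(1+wT_\epsilon)$, where $w(z)$ is a bounded function, a minor with $M$ negative and $M+j$ positive points is proportional to $\epsilon^{-j}$. It vanishes unless $0\le j\le N$. For $j=N$ it factorizes as $\epsilon^{-N}m^{2M}|\det[s\,|\,S_\sigma]|^2$. The generating functional of the auxiliary gas is therefore
$$\lim_{\epsilon\to0}\epsilon^N\det(1+wT_\epsilon)=\prod_{\lambda>0}\left(1+\frac{m^2\phi(\sigma\lambda)^2}{\lambda^2}\right)\det\big(1+(w-1)Q\big),\tag{2.9}$$
where $\lambda$ runs over the eigenvalues of $D$, and
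$$Q=\lim_{\epsilon\to0}\frac{T_\epsilon}{1+T_\epsilon}=k(D),\qquad k(\lambda)=\frac{m\phi(\sigma\lambda)}{m\phi(\sigma\lambda)+i\lambda}.\tag{2.10}$$
Its correlation functions are $\det[Q(z_i,z_j)]$. Let $P_L$ be the probability that no two of its particles are within distance $\sigma$. We have shown that
$$\Xi=\mathcal A\int W_LP_L\,dL,\qquad W_L={\det}'(D_+^*D_+)\prod_{\lambda>0}\left(1+\frac{m^2\phi(\sigma\lambda)^2}{\lambda^2}\right).\tag{2.11}$$

For $\zeta=0$ this holds with $Q=\Pi$. In that case (2.3), applied to the $-$ component, shows that for large $R$ the nonzero eigenvalues obey $\lambda^2\ge\pi\min I$. We can again write $Q=k(D)$, where $k$ is now a fixed smooth function supported in this gap, with $k(0)=1$.

## 3. ESTIMATES OF THE CORRELATION KERNEL

Constants $C$ depend only on $\zeta$, $I$ and the exponents shown. Constants $C'$ may also depend on $\sigma$, $X$, $\eta$ and the function of $D$ under consideration. None depends on $R$, $L$ or the base point. We take $\sigma\le1$. We take $R$ so large that $X_R$ has curvature at most 1 in modulus, injectivity radius at least 2, and $\int(1+d(x,y))^{-3}dy\le C$.

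By (2.3) and the diamagnetic inequality, $e^{-tD^2}(z,z)\le C/t$ for $t\le1$. The spectral measure $\mu_z$, defined by $F(D)(z,z)=\int F\,d\mu_z$, therefore satisfies
$$\mu_z([-\Lambda,\Lambda])\le C\Lambda^2\qquad(\Lambda\ge1).\tag{3.1}$$
With the Schwarz inequality this gives
$$|F(D)(z,z')|\le\sup_z\int|F|\,d\mu_z\le C\sup_\lambda\,(1+|\lambda|)^3|F(\lambda)| .\tag{3.2}$$

The denominator in (2.10) has modulus at least $(1+|\lambda|)/C$. Thus, uniformly in $\sigma$,
$$|k^{(j)}(\lambda)|\le C(1+|\lambda|)^{-1-j},\qquad|k(\lambda)|\le C(1+|\lambda|)^{-1}(1+\sigma|\lambda|)^{-2}.\tag{3.3}$$
Split $k$ into two factors of modulus $|k|^{1/2}$. This exhibits $Q(z,z')$ as the scalar product of a vector depending on $z$ and a vector depending on $z'$. By (3.1) and (3.3), their squared norms are at most
$$\kappa=C/\sigma .\tag{3.4}$$

By the first bound in (3.3), the Fourier transform $\hat k(t)$ and its derivatives are at most $C|t|^{-p}$ for $|t|\ge1/2$ and every $p$. Times $|t|<d$ do not contribute to $Q$ at distance $d$. Removing them with a smooth cutoff and using (3.2), we obtain $|Q|\le Cd^{-p}$ for $d\ge1$. For $d\le1$ we use the Schwarz inequality and
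$$\int|Q(z,z')|^2dz'=\int|k|^2d\mu_z\le C\ln(2/\sigma).$$
The integral of $|Q|$ over either argument is therefore at most
$$\ell=C\,[\ln(2/\sigma)]^{1/2}.\tag{3.5}$$

Next we compare $X_R$ with a model in the plane, as is customary for Bergman kernels.$^{(15)}$ Choose $\rho$ so that normal coordinates $u$ about any $x\in X$ cover $|u|\le3\rho$, with metric tensor between $1/2$ and $2$. With a radial cutoff in $2\rho\le|u|\le3\rho$, interpolate the metric to the Euclidean one and $\eta$ to $\eta(x)$. This gives a metric $\mathsf g(u)$ and a background $\tilde\eta(u)$ on $\mathbb R^2$.

Let $D_{h,\tau}$ be the Dirac operator of the metric $\mathsf g(hu)$ and the background $\tau\tilde\eta(hu)$, in the radial gauge, and let $D_h=D_{h,1}$. The preceding bounds hold for these operators when $|h|$ is small and $|\tau|\le1$.

For $h=1/R$, the operators $D$ and $D_h$ agree within distance $2\rho R$ of $x$ up to a gauge transformation, whatever $L$ is. Finite propagation speed and (3.2) then give, for any Schwartz function $F$ and any $p$,
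$$|F(D)(z,z')-F(D_h)(z,z')|\le C'R^{-p}\qquad\text{within distance }\rho R\text{ of }x .\tag{3.6}$$

From now on we refer the model kernels to the measure $du$, by including a factor $(\det\mathsf g)^{1/4}$ at each argument. They are smooth in $(h,\tau)$. More precisely, for each derivative $\partial^j$ of order $j$ in these parameters there is an exponent $\nu$ such that, for every $p$,
$$|\partial^jF(D_{h,\tau})(u,v)|\le C'(1+|v|)^{\nu}(1+|u-v|)^{-p}.\tag{3.7}$$

To prove this, write $D$ for $D_{h,\tau}$. It is uniformly elliptic, and all derivatives of its coefficients in $u,h,\tau$ grow at most polynomially in $u$. On distributions supported in $|u|\le\varrho$, the norm $\|(1+D^2)^{b/2}\cdot\|$, with $b$ an integer, and the Sobolev norm $H^b$ thus bound each other up to a power of $1+\varrho$. The former norm is conserved by $e^{itD}$. Iterate Duhamel's formula
$$\partial e^{itD}=i\int_0^te^{i(t-t')D}(\partial D)e^{it'D}\,dt'.$$
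It shows that $\partial^je^{itD}\delta_v$ is supported in $|u-v|\le2|t|$, with $H^{-2-j}$ norm bounded by a fixed power of $1+|v|+|t|$. Integration against $\hat F(t)$ gives (3.7) in the $H^{-2-j}$ norm on the unit disk about $u$.

The same holds for $F_n=\lambda^nF$. Now differentiate $D^nF(D)\delta_v=F_n(D)\delta_v$ in the parameters. Interior elliptic estimates and induction on $j$ give the bound in every local Sobolev norm, with an exponent $\nu$ independent of $p$. This proves (3.7).

At $h=0$ the model is the plane with a uniform background. There $\partial_hD$ is linear in $\nabla\eta(x)$, while $\partial_h^2D$ is linear in $K(x)$ and the Hessian of $\eta$. By Duhamel's formula the same is true of the derivatives of $F(D)$, except that the second derivative also has a part quadratic in $\nabla\eta$.

A scalar built smoothly from these kernels does not depend on the direction of the coordinate axes. Averaging its Taylor expansion over this direction, we find that it has the form
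$$c_0(\eta)+h^2\left[c_1(\eta)K+c_2(\eta)|\nabla\eta|^2+c_3(\eta)\Delta\eta\right]+o(h^2).\tag{3.8}$$
The functions $c_i$ do not depend on $X$ or on the profile of the background. In saying that a quantity has the form (3.8), we shall include that the remainder is at most $C'h^2$, uniformly in $x$.

## 4. EXPANSION IN THE HARD-CORE INTERACTION

Let $f(z,z')$ be $-1$ for $d\le\sigma$ and $0$ otherwise, so that $\int|f|\,dz'\le V:=C\sigma^2$. For a cluster of points, let $U$ be the sum over connected graphs of the products of the $f_{ij}=f(z_i,z_j)$. For any $f$ with values in $[-1,0]$,
$$|U|\le\sum_{\text{trees}}\ \prod_{\text{edges}}|f|,\qquad\left|\frac{\partial U}{\partial f_{ij}}\right|\le\sum_{\text{trees}\,\ni\,ij}\ \prod_{\text{other edges}}|f| .\tag{4.1}$$
Indeed, order the edges and group the graphs by their minimal spanning tree.$^{(16)}$ The optional edges sum to factors $1+f\in[0,1]$. If $ij$ is placed first, it is never optional.

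Expand $\prod_{i<j}(1+f_{ij})$ in graphs and average. Isolated points drop out, and $P_L$ is the value at $t=1$ of
$$P_L(t)=1+\sum_{n\ge1}\frac{t^n}{n!}\sum_{r_1,\dots,r_n\ge2}\int\prod_{a=1}^n\frac{U_a}{r_a!}\ \det[Q(z_i,z_j)]\ dz_1\cdots dz_r .\tag{4.2}$$
Here the $r=\sum r_a$ points are divided into $n$ clusters of sizes $r_a$. The determinant is at most $\kappa^r$ by Gram's inequality, and a cluster has $r_a^{r_a-2}\le e^{r_a}r_a!$ trees. Hence (4.2) converges absolutely for all $t$ if $e\kappa V<1$.

The Taylor series of $\ln P_L(t)$ is obtained by replacing the determinant by $Q^c$, the sum over those permutations which connect all the clusters. We use the tree formula for fermionic truncated expectations:$^{(17)}$
$$Q^c=\sum_{\mathcal T}\pm\prod_{(i,j)\in\mathcal T}Q(z_i,z_j)\int d\pi_{\mathcal T}(s)\ {\det}_{\mathcal T}\big[s_{a(i)a(j)}Q(z_i,z_j)\big].\tag{4.3}$$
Here $a(i)$ is the cluster of the point $i$. The sum runs over sets $\mathcal T$ of $n-1$ entries, in distinct rows and columns, which join the clusters into a tree, and $\det_{\mathcal T}$ is the complementary minor. Each $\pi_{\mathcal T}$ is a probability measure, independent of $Q$, on positive semidefinite matrices with unit diagonal. Such a matrix is a Gram matrix of unit vectors. Therefore every minor of order $j$ of the matrix in (4.3) is at most $\kappa^j$ in modulus.

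For $n\ge2$ there are $(n-2)!/\prod(d_a-1)!$ trees on the clusters with given degrees $d_a$. The cluster $a$ offers $2r_a$ rows and columns. The number of sets $\mathcal T$ is thus at most
$$(n-2)!\prod_a\sum_{d_a}d_a\binom{2r_a}{d_a}\le n!\,8^r .$$
The trees in (4.1), together with $\mathcal T$, form a tree on all $r$ points. Keep $z_1$ fixed and integrate from the leaves. The term $(n;r_1,\dots,r_n)$ of $\ln P_L$ is then bounded by
$$(8e)^r\,V^{r-n}\ell^{\,n-1}\kappa^{r-n+1}=\frac{\kappa}{\ell}\prod_{a=1}^n\ell\,(8e)^{r_a}(\kappa V)^{r_a-1}.\tag{4.4}$$

Now $\ell\kappa V\le C\sigma[\ln(2/\sigma)]^{1/2}$. We can therefore choose $\sigma_0$, depending only on $\zeta$ and $I$, so that for $\sigma\le\sigma_0$
$$\sum_{j\ge2}\ell\,(16e)^j(\kappa V)^{j-1}\le\tfrac12 .\tag{4.5}$$
The bounds (4.4) are then summable, even after multiplication by $2^r$. The series for $\ln P_L(t)$ converges for $|t|\le1$, and
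$$\ln P_L=\int_{X_R}\Psi_L(x)\,dx ,\tag{4.6}$$
where $\Psi_L(x)$ is the series with the position of $z_1$ fixed at $x$.

The spare factor $2^r$ allows us to perform a bounded number of the following operations on each term. Each costs only a constant $C'$ and a power of $r$, because all but a bounded number of factors keep their bounds $\kappa,\ell,V$.

(a) We may insert the weight $(1+\max_id(z_1,z_i))^p$. It is at most $r^p$ times the sum of $(1+d)^p$ over the lines of the tree. In each summand only one line carries a weight, and that line remains integrable.

(b) We may differentiate with respect to a parameter in $Q$. The derivative falls either on a line of $\mathcal T$ or on an entry of the minor, whose cofactor again obeys the Gram bound. The growth allowed in (3.7) is absorbed by (a).

(c) We may differentiate once with respect to a parameter in $f$. By the second bound in (4.1), this replaces one line $|f|$ by the modulus of its derivative.

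Let $\Psi[Q_h,f_h]$ be the same series for the plane model, with $z_1$ at the origin. Here $Q_h=k(D_h)$, and $f_h$ is defined by the distance $d_h$ of the model. The constants in $\kappa,\ell,V$ are chosen to cover the model too. We claim that, for $h=1/R$ and every $p$,
$$|\Psi_L(x)-\Psi[Q_h,f_h]|\le C'R^{-p}.\tag{4.7}$$
By (a), both series can be restricted to points within $\rho R$ of $x$, with an error of this size. There the functions $f$ coincide. Interpolate linearly between the two kernels, which preserves (3.4) and (3.5). Then (b) and (3.6) give (4.7). In particular, the dependence on $L$ has disappeared.

It remains to expand in $h$. By (b) and (3.7), $\Psi[Q_h,f_0]$ is smooth in $h$, with derivatives bounded uniformly in $x$. It therefore has the form (3.8).

The dependence of $f_h$ on $h$ needs separate treatment, since $f_h$ is discontinuous. The metric is $du^2-\frac13h^2K(u\wedge du)^2+O(|h|^3|u|^3)$. For $|u-v|\le2$ we thus have $\big|d_h-|u-v|\big|\le C'h^2(1+|u|)^2$ and, locally uniformly for $u\ne v$,
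$$d_h(u,v)=|u-v|-h^2K\frac{(u\wedge v)^2}{6|u-v|}+o(h^2).\tag{4.8}$$
Hence $\int|f_h-f_0|\,dv\le C'h^2(1+|u|)^2$. Interpolate linearly between $f_0$ and $f_h$. By (c) and (a), the terms of
$$h^{-2}\big(\Psi[Q_h,f_h]-\Psi[Q_h,f_0]\big)\tag{4.9}$$
have a summable bound independent of $h$ and $x$.

Consider a term in which the factor $f_h-f_0$ sits on the edge $ij$, and substitute $|u_i-u_j|=\sigma+h^2\xi$. For almost all values of the remaining variables, no other distance tends to $\sigma$. The other factors then tend to their values at $h=0$. By (4.8), the integral of $f_h-f_0$ over $\xi$ tends to $-K(u_i\wedge u_j)^2/6\sigma$. By dominated convergence, (4.9) tends to $K(x)$ times a function of $\eta(x)$.

Thus $\Psi_L(x)$ has the form (3.8), uniformly in $L$.

## 5. THERMODYNAMICS

We turn to the factor $W_L$. By (2.3), the heat kernel of $D^2$ on the diagonal is
$$\frac1{4\pi t}+b_\pm+O(t),\qquad b_\pm=-\frac{K}{24\pi R^2}\pm\frac\eta2 .\tag{5.1}$$
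Let $E_1(x)=\int_1^\infty e^{-tx}dt/t$, and put
$$F(\lambda)=\ln\left(1+\frac{m^2\phi(\sigma\lambda)^2}{\lambda^2}\right)-E_1(\lambda^2).\tag{5.2}$$
For $m>0$ the logarithmic singularities at $\lambda=0$ cancel, and $F$ is a Schwartz function. For $m=0$ we make it one by modifying it inside the spectral gap.

We have $\det'(D^2)=[\det'(D_+^*D_+)]^2$. Splitting the Mellin integral for the zeta function of $D^2$ at $t=1$ gives
$$\begin{aligned}2\ln W_L={}&\operatorname{Tr}F(D)-N[F(0)-\gamma]+\frac{|X_R|}{2\pi}+\frac{\gamma\chi}{6}\\&-\int_0^1\left[\operatorname{Tr}e^{-tD^2}-\frac{|X_R|}{2\pi t}+\frac\chi6\right]\frac{dt}{t},\end{aligned}\tag{5.3}$$
where $\gamma$ is Euler's constant.

Each term is the integral over $X_R$ of a density of the form (3.8). For the first, this follows from (3.6) and (3.7). For the next three, it follows from $N=\int\eta\,dx$ and $2\pi\chi=\int h^2K\,dx$.

For the last term, let $\Phi(h,\tau)$ be the kernel of $\exp(-D_{h,\tau}^2)$ at $u=v=0$, traced over the two components. It is smooth by (3.7). It is even in $h$, since a rotation by $\pi$ reverses the sign of $h$. Dilate lengths by $t^{-1/2}$ and apply (3.6) to the surface $X_{R/\sqrt t}$ with background $t\eta$. This gives
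$$t\operatorname{tr}e^{-tD^2}(x,x)=\Phi(\sqrt t\,h,t)+O\big((\sqrt t\,h)^p\big).$$
Up to an error smaller than any power of $h$, the density of the integral in (5.3) is therefore
$$\int_0^1\left[\Phi(\sqrt t\,h,t)-\frac1{2\pi}+\frac{th^2K}{12\pi}\right]\frac{dt}{t^2}.\tag{5.4}$$
By evenness, the bracket is smooth in $(t,h)$ down to $t=0$. By (5.1), it vanishes there to second order in $t$. So (5.4) is smooth in $h$ and has the form (3.8).

Combine this with Section 4 and use $dx=R^2dA$. Dominated convergence on $X$ gives, uniformly in $L$,
$$\begin{aligned}-\ln\left[(2\pi)^NB^{-\chi}W_LP_L\right]={}&R^2\int_X\omega(\eta)\,dA\\&+\int_X\left[a_1K+a_2|\nabla\eta|^2+a_3\Delta\eta\right]dA+o(1),\end{aligned}\tag{5.5}$$
which defines $\omega$ and the $a_i$. The integration over $L$ in (2.11) is now trivial.

Finally, the zeta function of the scalar Laplacian equals $\chi/6-1$ at the origin, so that
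$$\frac{\det'\Delta_{X_R}}{|X_R|}=R^{-\chi/3}\,\frac{\det'\Delta}{A}.\tag{5.6}$$
Equations (2.6), (2.11), (5.5) and (5.6) prove (1.2). The logarithm comes entirely from $\mathcal A$, which contains neither $\sigma$ nor $\zeta$.

## 6. THE LIMIT OF POINT PARTICLES

Let $\zeta>0$, and let $\sigma\to0$ at fixed large $R$. We show that $\Xi/\Xi^0\to1$, where
$$\Xi^0=\mathcal A\,\exp\left[\frac{m^2|X_R|}{2\pi}\left(\ln\frac2\sigma-\gamma\right)\right]\int W_L^0\,dL,\qquad W_L^0=m^{-N}\det(D^2+m^2)^{1/2}.\tag{6.1}$$

By Weyl's law, $D$ has $|X_R|\Lambda^2/4\pi+O(\Lambda)$ eigenvalues in $(0,\Lambda]$, uniformly in $L$. The definition of the zeta-regularized determinant then gives
$$\ln\frac{W_L^0}{\det'(D_+^*D_+)}=\lim_{\Lambda\to\infty}\left[\sum_{0<\lambda\le\Lambda}\ln\left(1+\frac{m^2}{\lambda^2}\right)-\frac{m^2|X_R|}{2\pi}\ln\Lambda\right].\tag{6.2}$$
Applying Weyl's law also to the factors $\lambda>\Lambda$ in (2.11), we find
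$$\ln\frac{W_L}{W_L^0}=\frac{m^2|X_R|}{2\pi}(c_\phi-\ln\sigma)+o(1),\qquad c_\phi=\lim_{\delta\to0}\left[\ln\delta+\int_\delta^\infty\phi(\lambda)^2\frac{d\lambda}{\lambda}\right].\tag{6.3}$$

By (4.4), the terms of $\ln P_L$ other than $n=1$, $r=2$ total $O(\sigma\ell)$. In the remaining term, the equal-sign entries of $Q$ come from the even part of $k$, which is $|k|^2$. They are $O(\ln(2/\sigma))$, so their contribution tends to zero. What is left is $-\iint_{d\le\sigma}|Q_{+-}|^2$.

With $\sigma$ as the unit of length, the odd part of $k$ becomes $-im\sigma\lambda\phi(\lambda)/[\lambda^2+m^2\sigma^2\phi(\lambda)^2]$. Remove the factor $-im\sigma$ and cut off $|\lambda|\lesssim\delta$ smoothly. By (3.1), the cutoff changes the rescaled kernel by $O(\delta)$. By (3.6) and (3.7), the rest tends to its value in the plane without background. Therefore
$$\ln P_L\to-m^2|X_R|\,c_T,\qquad c_T=\int_{|u|\le1}|T(u)|^2du ,\tag{6.4}$$
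where $T$ is the $+-$ entry of $\phi(D)D^{-1}$ in that plane.

To relate the two constants, let $T_\delta$ be the same entry of $\phi(D)D/(D^2+\delta^2)$. In Fourier space, $2\pi\int\overline T\,T_\delta\,du=c_\phi-\ln\delta+o(1)$. For $|u|>1$, the argument used for (2.8) gives $|T|=1/2\pi|u|$ and $T_\delta=\phi(i\delta)\,\delta|u|K_1(\delta|u|)\,T$, where $K_j$ denotes a modified Bessel function. The same quantity is thus $2\pi c_T+K_0(\delta)+o(1)$. Hence $c_\phi-2\pi c_T=\ln2-\gamma$, and (6.1) follows.

On the sphere with a uniform background, $\lambda^2=n(n+N)/R^2$ with multiplicity $2n+N$. Differentiating (6.1) and (6.2) with respect to $\zeta$ gives exactly the density (5.3b) of ref. 5. The prescription used there is thereby justified in this limit.

The argument of Section 5 applies to $W_L^0$, with $D^2$ replaced by $D^2+m^2$ in the Mellin integral. So $-\ln\Xi^0$ also has an expansion (1.2). Its coefficients do not depend on the surface, and for uniform $\eta>0$ they can be read from eqs. (5.6) and (5.7) of ref. 5. Put $\alpha=\pi\zeta^2/\eta$, let $\psi$ be the logarithmic derivative of the gamma function, and use $\det'\Delta=e^{1/2-4\zeta'(-1)}$ for the unit sphere.$^{(18)}$ On every $X$ we obtain
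$$\begin{aligned}-\ln\Xi^0={}&N\left[\frac12\ln\frac{\eta}{2\pi^2}+\alpha\left(2\gamma+\ln\pi\eta\sigma^2\right)+\ln\Gamma(1+\alpha)\right]\\&+\frac\chi6\ln\left[(4\pi\eta)^{1/2}R\right]-\frac12\ln\frac{2\det'\Delta}{A}\\&+\frac\chi2\left[\frac13-\frac12\ln2\pi-4\zeta'(-1)-\frac{\alpha+\alpha^2}{2}+\int_0^\alpha x^2\psi'(x)\,dx\right]+o(1).\end{aligned}\tag{6.5}$$

## APPENDIX

We prove (2.5) for $M=0$. Since the metric is arbitrary, we may put $R=1$.

For $g\ge1$, start with the Arakelov metric and $\eta\,dA=N\mu$, where $\mu$ is the canonical area form of total mass 1. The metric on $L$ is then admissible, and $e^{-2H}=\prod_{i\ne j}G_{\rm Ar}(x_i,x_j)$, where $G_{\rm Ar}$ is the Arakelov Green function. For $H^1(L)=0$, the bosonization formula,$^{(13)}$ with the constants given by Wentworth,$^{(19)}$ states that
$${\det}'(D_+^*D_+)\,|\det s_j(x_k)|^2=(2\pi)^{g+1-N}e^{c_g/4}\left(\frac{\det'\Delta}{A\det Y}\right)^{-1/2}e^{-2H}\,\|\theta\|^2\Big(L-\sum x_k\Big),\tag{A.1}$$
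$$c_g=-8\ln2\pi+(g-1)\left[24\zeta'(-1)-1-2\ln\pi\right].$$
Here $Y$ is the imaginary part of the period matrix, and $\|\theta\|^2=|\theta(Z)|^2\exp(-2\pi\operatorname{Im}Z\cdot Y^{-1}\operatorname{Im}Z)$, with $Z$ measured from the Riemann divisor. The mean of $\|\theta\|^2$ is $(\det2Y)^{-1/2}$, so (A.1) is (2.5).

For $g=0$, start with the unit sphere and a uniform background. Then $\Theta=1$, and the two sides of (2.5) are proportional by the Vandermonde identity. Integrating them reduces (2.5) to $Z_N=\mathcal A\det'(D_+^*D_+)$, where $Z_N$ is the one-component partition function and $\mathcal A=(2\pi)^Ne^{4\zeta'(-1)}$. This holds because$^{(3)}$
$$Z_N=(2\pi)^Ne^{N^2/2}\prod_{j=1}^Nj^{N-2j},$$
while the eigenvalues $n(n+N)$, of multiplicity $2n+N$, give
$${\det}'(D_+^*D_+)=e^{N^2/2-4\zeta'(-1)}\prod_{j=1}^Nj^{N-2j}.$$
To check the last formula, replace $[n(n+N)]^{-s}$ by $n^{-s}+(n+N)^{-s}$ in the zeta function, which makes the sum elementary. An expansion in powers of $N/(2n+N)$ shows that this replacement raises the derivative at $s=0$ by $N^2/2$.

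Every other case is reached from one of these by multiplying the metric by $e^{2\beta}$, and the Hermitian metric of the bundle of degree $N$ by $e^{-2\varphi}$, for smooth functions $\beta$ and $\varphi$. The latter adds $\Delta\varphi\,dA/2\pi$ to $\eta\,dA$. Neither affects $\Theta$. It suffices to compare the first variations of the two sides of (2.5) at an arbitrary metric and background.

The logarithms of the weights in the scalar products of the two components change by $w_\pm=\pm\beta-2\varphi$. Let $\mathcal G$ be the Gram determinant of a fixed basis of $H^0(L)$. Quillen's anomaly formula$^{(19,20)}$ and (5.1) give
$$\delta\ln\frac{\det'(D_+^*D_+)}{\mathcal G}=\int(w_-b_--w_+b_+)\,dA=\frac1{12\pi}\int\beta K\,dA+2\int\varphi\eta\,dA .\tag{A.2}$$
The pointwise norms in $|\det s_j(x_k)|^2$ contribute $-\sum_k(\beta+2\varphi)(x_k)$. Polyakov's formula$^{(18)}$ gives $\delta\ln\mathcal A=-\frac1{12\pi}\int\beta K\,dA$. The logarithm of the right side of (2.5) thus changes by
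$$-\sum_k\beta(x_k)-2\left[\sum_k\varphi(x_k)-\int\varphi\eta\,dA\right].\tag{A.3}$$

On the left side, a conformal change at fixed $\eta\,dA$ alters $G$ only by a term $f(x)+f(y)$. It therefore affects $H$ only through the distance in $G_0$, which adds $\frac12\sum_k\beta(x_k)$. The change of background creates the potential $\varphi$, up to a constant, and adds the bracket in (A.3) to $H$. Hence $-2\,\delta H$ equals (A.3), as required.

## REFERENCES

1. M. Gaudin, *J. Phys. (Paris)* **46**: 1027 (1985); F. Cornu and B. Jancovici, *J. Chem. Phys.* **90**: 2444 (1989).
2. B. Jancovici, G. Manificat and C. Pisani, *J. Stat. Phys.* **76**: 307 (1994).
3. J. M. Caillol, *J. Phys. Lett. (Paris)* **42**: L-245 (1981).
4. P. J. Forrester, B. Jancovici and J. Madore, *J. Stat. Phys.* **69**: 179 (1992).
5. P. J. Forrester and B. Jancovici, The two-dimensional two-component plasma plus background on a sphere: exact results, arXiv:cond-mat/9509112.
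6. P. J. Forrester, *J. Phys. A* **39**: 13025 (2006).
7. S.-S. Byun, N.-G. Kang and S.-M. Seo, arXiv:2210.02799. See also *Free energy expansion for determinantal Coulomb gases with general external potentials*, arXiv:2612.34400.
8. L. Bourgoin, Free energy of the Coulomb gas in the determinantal case on Riemann surfaces, arXiv:2508.20598.
9. S. Klevtsov, X. Ma, G. Marinescu and P. Wiegmann, *Commun. Math. Phys.* **349**: 819 (2017); S. Shen and J. Yu, Geometric Zabrodin–Wiegmann conjecture for integer quantum Hall states (2025).
10. R. Bauerschmidt and C. Webb, The Coleman correspondence at the free fermion point, *J. Eur. Math. Soc.* **26** (2024).
11. A. Zabrodin and P. Wiegmann, *J. Phys. A* **39**: 8933 (2006); L. Šamaj, arXiv:1807.03963.
12. A. Giuliani and V. Mastropietro, *Commun. Math. Phys.* **324**: 179 (2013).
13. J. Fay, *Mem. Amer. Math. Soc.* **96**, no. 464 (1992); L. Alvarez-Gaumé, J.-B. Bost, G. Moore, P. Nelson and C. Vafa, *Commun. Math. Phys.* **112**: 503 (1987).
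14. P. R. Chernoff, *J. Funct. Anal.* **12**: 401 (1973); J. Cheeger, M. Gromov and M. Taylor, *J. Diff. Geom.* **17**: 15 (1982).
15. X. Ma and G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels* (Birkhäuser, Basel, 2007); Yu. A. Kordyukov, arXiv:2205.09011.
16. O. Penrose, in *Statistical Mechanics: Foundations and Applications*, T. A. Bak, ed. (Benjamin, New York, 1967); A. Procacci and S. A. Yuhjtman, *Lett. Math. Phys.* **107**: 31 (2017).
17. K. Gawędzki and A. Kupiainen, *Commun. Math. Phys.* **102**: 1 (1985); A. Lesniewski, *Commun. Math. Phys.* **108**: 437 (1987); A. Giuliani, V. Mastropietro and S. Rychkov, *JHEP* **01**: 026 (2021), Appendix D.
18. B. Osgood, R. Phillips and P. Sarnak, *J. Funct. Anal.* **80**: 148 (1988).
19. R. A. Wentworth, Gluing formulas for determinants of Dolbeault laplacians on Riemann surfaces, arXiv:1008.2914, Sections 1 and 2.
20. D. Quillen, *Funct. Anal. Appl.* **19**: 31 (1985).
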